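# The free energy of the determinantal Coulomb gas on a Riemann surface, by cutting and pasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgoin derived the large-$N$ expansion of this free energy from the bosonization formula, Wentworth's evaluation of its constant, and Finski's asymptotics of analytic torsion. We give a direct proof that uses none of these. We show that the free energy minus $\frac12\log\det\Delta$ is additive under connected sums, which reduces the theorem to the sphere and the torus. The remainder improves from $O(N^{-1}\log N)$ to $O(N^{-1})$.

## 1. Results

Let $M$ be a compact connected Riemann surface of genus $g$, and put $\chi=2-2g$. A *metric* is a smooth conformal metric of area 1, identified with its area form $\omega$. It has Laplacian $\Delta\ge0$, scalar curvature $R$ and distance $d$. Zeta-regularized determinants omit zero modes. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^cu=-\frac1{4\pi}(\Delta u)\omega$.

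The Green function and its regular part are defined by
$$2\,dd^c_xG(x,y)=\delta_y-\omega,\qquad \int G(\cdot,y)\,\omega=0,\qquad m(x)=\lim_{y\to x}\big(G(x,y)-\log d(x,y)\big).$$
For a finite positive measure $\nu$ on $(M,\omega)$, set
$$W_N(x)=\exp\Big(\sum_{i\ne j}G(x_i,x_j)+\sum_i m(x_i)\Big),\qquad Z_N(\nu)=\frac1{N!}\int_{M^N}W_N\,d\nu^N .$$

**Theorem 1.** For every metric $\omega$ and smooth real function $f$,
$$\log Z_N(e^f\omega)=\frac N2\log\frac{2\pi^2}{N}-\frac{\chi}{12}\log N+\frac12\log\det\Delta+c_g+N\!\int\! f\,\omega+\frac1{8\pi}\!\int\! f\Delta f\,\omega+O(N^{-1}),$$
where
$$c_g=(1-g)\Big(4\zeta'(-1)-\frac13+\frac13\log4\pi\Big)+\frac g2\log2 .$$
The error is uniform for $(\omega,f)$ in $C^\infty$-compact sets.

A substitution turns this into the main theorem of [B]. Let $\mu$ be the canonical metric: $\mu=\frac{i}{2g}\sum\alpha_j\wedge\bar\alpha_j$ for an orthonormal basis of holomorphic 1-forms, and the round metric if $g=0$. Let $\sigma$ be its function $m$, so that $e^{2\sigma}\mu$ is the Arakelov area form. In the next statement $G,\Delta,R$ and all unmarked integrals refer to $\mu$.

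**Theorem 2.** Let $V$ be smooth with $e^u:=1+\Delta V/4\pi>0$, and let
$$\mathcal Z_N(V)=\frac1{N!}\int_{M^N}\exp\Big(2\sum_{i<j}G(x_i,x_j)+(N+g-1)\sum_iV(x_i)\Big)(e^{2\sigma}\mu)^N .$$
Put $R_0=R-4\pi\chi$, $\;S=\int V(1+\Delta V/8\pi)$ and $E=\frac12\int ue^u+\frac1{8\pi}\int R_0V$. Then
$$\log\mathcal Z_N(V)=SN^2-\tfrac12N\log N+B_1N-\tfrac{\chi}{12}\log N+B_0+O(N^{-1}),$$
where
$$B_1=2(g-1)S+(1-g)\int V-E+\int\sigma+\tfrac12\log(2\pi^2),$$
$$\begin{aligned}B_0={}&\tfrac12\log\det\Delta+c_g+\frac1{8\pi}\int\sigma\Delta\sigma+(g-1)^2\Big(S-\int V\Big)-(g-1)E\\&-\frac23(1-g)\int u+\frac1{24\pi}\int R_0u+\frac1{48\pi}\int u\Delta u .\end{aligned}$$
The error is uniform on $C^\infty$-compact sets of such $V$, so $V$ may depend on $N$.

**Two sign corrections.** In [B], $\int\sigma$ is written through the Aubin–Yau and Mabuchi functionals, and $\int\sigma\Delta\sigma$ is called $\Psi_P(\rho_{can})$. The coefficients printed in [B, §7.3.3] have the opposite signs in front of $E$ and $\int u$, and have $-1/24\pi$ in front of $\Psi_P$. These differences come from two slips involving the functional $\mathcal F$ of that paper:

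- Its §7.1 records $\mathcal F(\hat h)-\mathcal F(h)$ where the preceding equation requires $\mathcal F(h)-\mathcal F(\hat h)$.
- The term $\log B\,\Delta\log B$ of $\mathcal F$ is taken from [KMMW], whose Laplacian has the opposite sign.

Correcting both gives exactly the coefficients above.

### Previous work

Expansions of this type were predicted in [JMP, ZW]. The round sphere and flat tori are exactly solvable [JMP, Fo]. For a fixed line bundle, the dependence on the metrics follows from the Bergman kernel expansion [K, KMMW, E]. That method gives only ratios of partition functions on one surface. The difficulty is the absolute normalization, including its dependence on moduli and genus.

The only earlier proof for the Coulomb gas in all genera that we know is Bourgoin's [B]. It rests on:

- the bosonization formula [Fay], with the constant computed by Wentworth [W];
- Finski's expansion of analytic torsion through the constant term [Fi];
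- the anomaly formula for Quillen metrics, combined with [KMMW].

The related theorem of Shen and Yu on quantum Hall states [SY] also uses Quillen metrics and torsion asymptotics.

### What is new

We replace this machinery by the identity
$$F_N(M'\#M'')=F_N(M')+F_N(M'')-F_N(S^2)+O(N^{-1}),\qquad F_N:=\log Z_N(\omega)-\tfrac12\log\det\Delta .$$
An argument with Laurent series (§4) shows that, in this four-term combination, the gas may be replaced by a gas on the circle along which we cut. The latter is computed by a Gaussian integral (§5). No Quillen metric or determinant of a magnetic Laplacian appears.

Several ideas are borrowed. Averaging over the Jacobian is from [B]. Lemma 3 is classical [Fal, Fay], and Proposition 4 follows the method of [K, KMMW]; we prove both. Wentworth also reduces to low genus by gluing, for Dolbeault determinants. Four-term cutting and pasting is familiar from relative index theory [GL]. For plane curves, the link between circle gases, Fredholm determinants and the Neumann jump operator is in [J, WZ]. Lemma 7 uses the Schur function proof of Szegő's theorem [BD].

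## 2. Standard facts

Besides Riemann–Roch, uniformization and textbook identities for special functions, we use the following.

**(F1) Riemann's theorem** (see [Fal]). For $g\ge1$, let $\Theta$ be the function $\|\theta\|^2$ on $\mathrm{Pic}^{g-1}(M)$, scaled to have mean 1. Then $\Theta(D)=0$ exactly when $h^0(D)>0$. If $D$ is effective of degree $g$ and $h^0(D)=1$, then
$$dd^c_x\log\Theta(D-x)=\delta_D-g\mu .$$
For $g=0$ put $\Theta=1$.

**(F2) Curvature of the Arakelov metric** [A]. For the canonical metric, $\Delta\sigma=-\frac12R_0$.

**(F3) The Bergman expansion** ([DLM, Theorem 1.1]; coefficients in [MM, Theorem 0.1]). Let $L$ be a Hermitian holomorphic line bundle with Chern form $(N+\rho)\omega$. Its Bergman density $B=\sum|s_i|^2$, for an orthonormal basis of $H^0(L)$, satisfies
$$B=N+\rho+\frac R{8\pi}-\frac1N\Delta\Big(\frac{\rho}{8\pi}+\frac{R}{48\pi^2}\Big)+O(N^{-2}).$$
This is uniform for $(\omega,\rho)$ in compact sets. It is also uniform in $L$, since the flat unitary twists form a compact family.

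**(F4) Hörmander's estimate** [H]. If $L$ has Chern form $(N+O(1))\omega$ and $N$ is large, the orthogonal projection $P$ onto $H^0(L)$ satisfies $\|s-Ps\|\le\|\bar\partial s\|$.

**(F5) Polyakov's formula and two values** (see [OPS]). For two metrics $\omega$ and $e^u\omega$,
$$\log\det\Delta_{e^u\omega}-\log\det\Delta_\omega=-\frac1{48\pi}\int(u\Delta u+2Ru)\,\omega .$$
At area 1, the round sphere has $\log\det\Delta=\frac12-4\zeta'(-1)-\frac23\log4\pi$. The flat torus of modulus $\tau$ has $\det\Delta=\operatorname{Im}\tau\,|\eta(\tau)|^4$.

**(F6) Gluing for the scalar Laplacian** [BFK, Theorem B\*]. Let a smooth simple closed curve $\Gamma$ separate $M$. The Neumann jump operator $\mathcal N$ sends a function on $\Gamma$ to the sum of the outward normal derivatives of its harmonic extensions to the two sides. With Dirichlet conditions on each side,
$$\det\Delta=C\,\det\Delta_{\rm left}\,\det\Delta_{\rm right}\,\det\mathcal N .$$
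Since the area is 1, the constant $C$ depends only on the metric near $\Gamma$.

We also record how $W_N$ depends on the metric. Let $\omega'=\omega-dd^cV=e^u\omega$ and $S=\frac12\int V(\omega+\omega')$. The definitions give
$$G'(x,y)=G(x,y)+\tfrac12\big(V(x)+V(y)\big)-S,\qquad m'=m+V-S-\tfrac u2,$$
and therefore
$$W_N'\,\omega'^N=e^{-N^2S}\,W_N\,(e^{NV+u/2}\omega)^N. \tag{1}$$
Since $R'\omega'=R\omega-4\pi dd^cu$, the form $dd^cm+\omega-\frac R{8\pi}\omega$ does not depend on the metric. Evaluating it at $\mu$ by (F2) gives
$$dd^cm=g\mu-\omega+\frac{R}{8\pi}\omega. \tag{2}$$

Throughout, $N$ is large, and $c,C$ are positive constants that may change from line to line.

## 3. A mixture of determinantal processes

For $L\in\mathrm{Pic}^{N+g-1}(M)$ we have $h^0(L)=N$. Give $L$ the Hermitian metric, unique up to a constant, with Chern form $(N-R/8\pi)\omega$. Put
$$Z_L(\nu)=\frac1{N!}\int W_N(x)\,\Theta\Big(L-\sum x_j\Big)\,d\nu^N .$$
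If $dL$ is the translation-invariant probability measure, then
$$Z_N(\nu)=\int Z_L(\nu)\,dL. \tag{3}$$

**Lemma 3.** For an $L^2(\omega)$-orthonormal basis $(s_i)$ of $H^0(L)$,
$$W_N(x)\,\Theta\Big(L-\sum x_j\Big)=Z_L(\omega)\,|\det s_i(x_j)|^2 .$$

*Proof.* Each side is nonzero exactly when the $x_j$ are distinct and $h^0(L-\sum x_j)=0$. This set is the complement of a proper analytic subset, so it is connected.

Fix a point of it. As a section in the first variable, the determinant has divisor $x_2+\dots+x_N+D$ with $\deg D=g$. Also $h^0(D)=1$, because $h^0(D-x_1)=0$. By (2), (F1) and the Poincaré–Lelong formula, $dd^c\log$ of either side in the first variable is
$$\sum_{j\ge2}\delta_{x_j}+\delta_D-\Big(N-\frac R{8\pi}\Big)\omega .$$
The ratio of the two sides is thus constant in each variable, hence constant. Integration against $\omega^N$ shows that it is 1. ∎

Expanding the determinant gives
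$$Z_L(\nu)/Z_L(\omega)=\det\Big(\int\langle s_i,s_j\rangle\,d\nu\Big). \tag{4}$$
It also shows that the one-point density of the ensemble defining $Z_L(e^f\omega)$, relative to $\omega$, is the Bergman density of $L$ with its metric multiplied by $e^f$.

**Proposition 4.** Uniformly in $L$ and on compact sets of data:

(a) $\displaystyle\log\frac{Z_L(e^f\omega)}{Z_L(\omega)}=N\int f\omega+\frac1{8\pi}\int f\Delta f\,\omega+O(N^{-1})$;

(b) $\log Z_L(\omega)-\frac12\log\det\Delta_\omega$ is independent of the metric $\omega$, up to $O(N^{-1})$.

By (3), both statements also hold for $Z_N$.

*Proof.* (a) We have $\frac d{dt}\log Z_L(e^{tf}\omega)=\int fB_t\,\omega$, where $B_t=N+\frac t{4\pi}\Delta f+O(N^{-1})$ by (F3). Integrate over $t\in[0,1]$.

(b) Join two metrics by $\omega_t=\omega_0-t\,dd^cV$, and evaluate everything at time $t$. With $\rho=-R/8\pi$, (F3) gives
$$B=N-\frac{\Delta R}{192\pi^2N}+O(N^{-2}).$$
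By (1),
$$\frac d{dt}\log Z_L=-N^2\!\int V\omega+\int\Big(NV+\frac{\Delta V}{8\pi}\Big)B\,\omega=-\frac1{192\pi^2}\int R\,\Delta V\,\omega+O(N^{-1}).$$
By (F5), the main term equals $\frac12\frac d{dt}\log\det\Delta$. ∎

## 4. The swap lemma

Let $A=\{z=e^{t+i\vartheta}:|t|<2\delta\}$ and $\Gamma=\{t=0\}$. Let $\lambda$ be the measure $d\vartheta/2\pi$ on $\Gamma$.

A *square* consists of open Riemann surfaces $X_0,X_1,Y_0,Y_1$, each containing $A$, such that each $M_{ab}=X_a\cup_AY_b$ is a compact Riemann surface. The curve $\Gamma$ cuts $M_{ab}$ into a left side, which lies in $X_a$ and contains $\{t<0\}$, and a right side, which lies in $Y_b$.

A function, form or Hermitian bundle *on the square* is one on each of the four pieces, all identified over $A$. It induces one on each $M_{ab}$. For numbers $Q_{ab}$, write
$$[Q]=Q_{00}+Q_{11}-Q_{01}-Q_{10}.$$
This vanishes if $Q_{ab}$ is a function of $a$ plus a function of $b$.

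**Lemma 5.** On a square, fix an area form $\omega$ that is rotation invariant and comparable to $dt\,d\vartheta$ on $A$. Let $L$ be a Hermitian holomorphic line bundle on the square whose Chern form is $(N+O(1))\omega$ and is rotation invariant on $A$. Suppose that each $H_{ab}=H^0(M_{ab},L)$ has dimension $N$.

Let $\nu=\lambda$, or let $\nu=w\omega$ for a bounded function $w\ge0$ on the square with $w=1$ on $A$. Let $\Lambda_{ab}$ be the Gram determinant in $L^2(\nu)$ of an $L^2(\omega)$-orthonormal basis of $H_{ab}$. Then
$$[\log\Lambda]=O(e^{-cN}).$$

*Proof.* Write $\varepsilon$ for any quantity that is $O(e^{-cN})$. We construct a linear map
$$T:H_{00}\oplus H_{11}\to H_{01}\oplus H_{10},$$
independent of $\nu$, such that $\|Tv\|_\nu=(1+\varepsilon)\|v\|_\nu$. Since $\omega$ is itself an allowed choice of $\nu$, the map $T$ is then almost isometric for both norms. Taking determinants in dimension $2N$ proves the lemma.

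*Laurent series.* Choose a holomorphic frame of $L$ on $A$. The logarithm of its norm differs from its circular average by a harmonic function with zero circular means. Such a function is the real part of a holomorphic function, so we can adjust the frame to have squared norm $e^{-\varphi(t)}$. Then $cN\le\varphi''\le CN$.

Multiplying the frame by a constant and a power of $z$, we arrange $\varphi(0)=0$ and $|\varphi'(0)|\le1$. Thus
$$\varphi\le C\ \text{ for }|t|\le N^{-1/2},\qquad \varphi\ge cN\ \text{ for }|t|\ge\delta .$$
By Parseval, the first bound gives $\|s\|^2_\lambda\le C\sqrt N\int_{|t|<\delta}|s|^2\omega$ for every section $s$ that is holomorphic on $\{|t|<\delta\}$. For such sections, therefore,
$$\|s\|_\lambda\le CN^{1/4}\|s\|_\nu,\qquad \|s\|_\nu\le CN^{1/4}\|s\|_\omega. \tag{5}$$

For $s\in H_{ab}$, split its Laurent series on $A$ as $s_-+s_+$, into negative and nonnegative powers. The circular $L^2$ means of the function $s_+$ increase with $t$, and those of $s_-$ decrease. The second bound on $\varphi$ then gives
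$$\|s_+\|_{\omega,\{t\le-\delta\}}+\|s_-\|_{\omega,\{t\ge\delta\}}\le\varepsilon\|s\|_\lambda. \tag{6}$$

*Cutting.* Fix a cutoff $\psi(t)$, compactly supported in $A$ and equal to 1 for $|t|\le\delta$. Write $s=s^X+s^Y$, where
$$(s^X,s^Y)=\begin{cases}(s-\psi s_+,\ \psi s_+)&\text{left of }\Gamma,\\ (\psi s_-,\ s-\psi s_-)&\text{right of }\Gamma.\end{cases}$$
These sections are smooth and compactly supported in $X_a$ and $Y_b$ respectively. They equal $s_-$ and $s_+$ for $|t|\le\delta$. By (6), the differences $s^X-s_-$ and $s^Y-s_+$ on $A$ have $L^2(\omega)$ norm at most $\varepsilon\|s\|_\lambda$, and so do $\bar\partial s^X$ and $\bar\partial s^Y$.

Let $s,s'$ belong to any of the four spaces. The supports of $s^X$ and $s'^Y$ meet only in $A$, where $s_-$ and $s'_+$ are orthogonal on every circle. With (5), this gives
$$|\langle s^X,s'^Y\rangle_\nu|\le\varepsilon\|s\|_\nu\|s'\|_\nu. \tag{7}$$

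*Swapping.* For $v=(s,s')\in H_{00}\oplus H_{11}$, put
$$T_0v=(s^X+s'^Y,\ s'^X+s^Y),\qquad Tv=PT_0v .$$
By (7), both $\|v\|_\nu^2$ and $\|T_0v\|_\nu^2$ are within $\varepsilon\|v\|^2_\nu$ of
$$\|s^X\|_\nu^2+\|s^Y\|_\nu^2+\|s'^X\|_\nu^2+\|s'^Y\|_\nu^2.$$
By (F4), $\|Tv-T_0v\|_\omega\le\varepsilon\|v\|_\lambda$. This difference is holomorphic on $\{|t|<\delta\}$, so (5) gives $\|Tv-T_0v\|_\nu\le\varepsilon\|v\|_\nu$. ∎

As a first application, all terms of the mixture (3) have nearly the same weight.

**Proposition 6.** Uniformly in $L$, $\;\log Z_L(\omega)=\log Z_N(\omega)+O(N^{-1})$.

*Proof.* By Proposition 4(b), we may assume that $\omega$ has constant curvature. Let $p\in M$. Evaluating at $p$ the one-point density of the $(N+1)$-particle ensemble of $L+p$ gives
$$B_{L+p}(p)\,Z_{L+p}(\omega)=e^{m(p)}\,Z_L(e^{2G(p,\cdot)}\omega). \tag{8}$$

Fix $r$ with $3r$ less than the injectivity radius. Write $e^{2G(p,\cdot)}=w_pe^{f_p}$, where $w_p$ is a fixed smooth function of $d(p,\cdot)$ that equals $d(p,\cdot)^2$ near $p$, is positive off $p$, and equals 1 where $d(p,\cdot)\ge r$. The functions $f_p$ form a compact subset of $C^\infty(M)$.

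Any two bundles $L_0,L_1\in\mathrm{Pic}^{N+g-1}$ have the same Chern form, so they are isometric on discs. Multiply their metrics by $e^{f_p}$ and apply Lemma 5 to the following square:

- $X_0=X_1=\{d(p,\cdot)<2r\}$, with weights $w=1$ and $w=w_p$ respectively;
- $Y_0=Y_1=\{d(p,\cdot)>r\}$, with $w=1$ and with bundles $L_0$ and $L_1$ respectively.

Here $\Lambda_{00}=\Lambda_{01}=1$. Hence $Z_L(w_pe^{f_p}\omega)/Z_L(e^{f_p}\omega)$ is independent of $L$, up to a factor $1+O(e^{-cN})$. All constants are uniform in $p$, since the discs are isometric.

Insert this in (8), together with Proposition 4(a) for $f_p$ and $B_{L+p}(p)=N+1+O(N^{-1})$. We find that
$$\log Z_{L+p}(\omega)-\log Z_L(\omega)$$
is within $O(N^{-1})$ of its mean over $L$. That mean does not depend on $p$, by translation invariance. So $\log Z_{L+p-q}(\omega)=\log Z_L(\omega)+O(N^{-1})$ for all $p,q$.

By Riemann–Roch, every class of degree 0 is a sum of $g$ differences $p-q$. Thus $\log Z_L(\omega)$ has oscillation $O(N^{-1})$, and (3) finishes the proof. ∎

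## 5. The gas on a circle

Let $\mathbb E$ denote expectation for the probability measure $\frac1{N!}\prod_{i<j}|z_i-z_j|^2d\lambda^N$ on $\Gamma^N$. List the functions $\sqrt{2/n}\cos n\vartheta$ and $\sqrt{2/n}\sin n\vartheta$, $n\ge1$, as $(e_\alpha)$, and let $n_\alpha$ be the frequency of $e_\alpha$. On $\Gamma\times\Gamma$,
$$-\log|z-w|=\tfrac12\sum_\alpha e_\alpha(z)e_\alpha(w). \tag{9}$$
Put $\xi_\alpha=\sum_je_\alpha(z_j)$. Dot products below are bilinear.

**Lemma 7.** Let $K$ be a real symmetric matrix with $|K_{\alpha\beta}|\le Ce^{-c(n_\alpha+n_\beta)}$ and all eigenvalues less than 1. Then
$$\mathbb E\,e^{\xi\cdot K\xi/2}=\det(1-K)^{-1/2}+O(e^{-cN}).$$

*Proof.* Let $r>1$, and let $y$ be a complex sequence with $|y|_r^2:=\sum r^{2n_\alpha}|y_\alpha|^2<\infty$. With $p_n=\sum_jz_j^n$, write $y\cdot\xi=\sum_n(a_np_n+b_n\bar p_n)/n$. Then
$$\sum_n\frac{a_nb_n}n=\frac{y\cdot y}2,\qquad \sum_nr^{2n}\frac{|a_n|^2+|b_n|^2}{n}=|y|_r^2 .$$
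For a partition $\pi$, let $s_\pi(a)$ be the Schur function with power sums $a_n$. Cauchy's identity and the orthonormality of the characters of $U(N)$ give (see [BD])
$$\mathbb E\,e^{y\cdot\xi}=\sum_{\pi\text{ with at most }N\text{ parts}}s_\pi(a)s_\pi(b),\qquad e^{y\cdot y/2}=\sum_{\pi}s_\pi(a)s_\pi(b).$$
We bound the difference $D(y)=\mathbb E e^{y\cdot\xi}-e^{y\cdot y/2}$ in two ways.

For real $y$ we have $b=\bar a$, so all terms are nonnegative and $\mathbb Ee^{y\cdot\xi}\le e^{|y|^2/2}$. For complex $y$ it follows that $|D(y)|\le2e^{|\operatorname{Re}y|^2/2}$.

The omitted partitions have size greater than $N$. Replacing $a_n$ by $r^na_n$ multiplies $s_\pi(a)$ by $r^{|\pi|}$. So Cauchy–Schwarz and Cauchy's identity give $|D(y)|\le r^{-2N}e^{|y|_r^2/2}$.

Combining the two bounds, for $0<\epsilon<1$,
$$|D(y)|\le2r^{-2\epsilon N}\exp\big(\tfrac12|\operatorname{Re}y|^2+\tfrac\epsilon2|y|_r^2\big). \tag{10}$$

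Now split $K=K_+-K_-$ into positive and negative parts. Take $y=(K_+^{1/2}+iK_-^{1/2})\gamma$, where $\gamma$ is a sequence of independent standard Gaussians. The average over $\gamma$ of $e^{y\cdot\xi}$ is $e^{\xi\cdot K\xi/2}$, and that of $e^{y\cdot y/2}=e^{\gamma\cdot K\gamma/2}$ is $\det(1-K)^{-1/2}$.

It remains to average (10). We have $|K|_{\alpha\alpha}\le(\sum_\beta K_{\alpha\beta}^2)^{1/2}\le Ce^{-cn_\alpha}$. Thus for $r$ close to 1, $|y|_r^2$ is a nonnegative quadratic form in $\gamma$ with finite trace $\sum r^{2n_\alpha}|K|_{\alpha\alpha}$. Also $|\operatorname{Re}y|^2=\gamma\cdot K_+\gamma$, with $\|K_+\|<1$.

For small $\epsilon$, the exponent in (10) is therefore $\frac12\gamma\cdot Q\gamma$ with $Q$ of trace class and $\|Q\|<1$. Its exponential is integrable. This justifies Fubini's theorem and gives the error $O(r^{-2\epsilon N})$. ∎

## 6. Connected sums

Let $g\ge2$. Choose a conformal annulus $\{|t|<5\delta\}$ in $M$ whose core $\Gamma$ separates $M$ into parts of genus 1 and $g-1$. Let $X_1$ and $Y_1$ be these parts, each enlarged by $A$. Let
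$$X_0=\{|z|<e^{2\delta}\},\qquad Y_0=\{|z|>e^{-2\delta}\}\cup\{\infty\}.$$
In this square $M_{11}=M$, while $M_{00}$, $M_{10}$, $M_{01}$ have genus $0$, $1$, $g-1$.

**Proposition 8.** For any metrics on these four surfaces, $[F_N]=O(N^{-1})$.

*Proof.* By Proposition 4(b), we may choose the metrics.

*Step 1: choice of metrics.* Let $\omega_*$ be a smooth rotation-invariant form of mass 1, even in $t$, positive for $|t|<4\delta$ and zero elsewhere. Integrating twice in $t$ gives a continuous function $v_*(t)$, supported in $|t|\le4\delta$, with $dd^cv_*=\lambda-\omega_*$.

Choose a smooth function $v$ on the square with $v=0$ on $A$ and $dd^cv>0$ outside $\{|t|<3\delta\}$. On each piece, one can cut off the negative of a Green function whose pole lies outside that piece. For a small fixed $\epsilon>0$,
$$\omega=\omega_*+\epsilon\,dd^cv$$
is a metric on every $M_{ab}$, and it is rotation invariant on $A$.

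Comparing $dd^c$ and means, we get
$$2\int G(\cdot,y)\,d\lambda(y)=v_*-\epsilon v-\int(v_*-\epsilon v)\,\omega .$$
So $\int G(\cdot,y)\,d\lambda(y)$ equals a constant $\kappa_{ab}$ on $\Gamma$. The last integral splits into its left and right parts, so $[\kappa]=0$.

*Step 2: reduction to the circle.* Take bundles $L_{00},L_{10},L_{01}$ as in §3 on $M_{00},M_{10},M_{01}$. The first is unique. Their Chern forms are given by the same local formula, so $L_{10}$ is isometric to $L_{00}$ on the disc $Y_0$, and $L_{01}$ is isometric to $L_{00}$ on the disc $X_0$. They therefore define a bundle on the square, and in particular a bundle $L_{11}$ on $M$.

This construction commutes with flat unitary twists, and $H_1(M)=H_1(M_{10})\oplus H_1(M_{01})$. Hence it sends $dL_{10}\,dL_{01}$ to $dL_{11}$.

By (4), Lemma 5 with $\nu=\lambda$, and Proposition 6,
$$Z_{L_{00}}(\lambda)Z_{L_{11}}(\lambda)=Z_{L_{10}}(\lambda)Z_{L_{01}}(\lambda)\exp\big([\log Z_N(\omega)]+O(N^{-1})\big),$$
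uniformly in the bundles. Integrating over $L_{10}$ and $L_{01}$ and using (3), we obtain
$$[\log Z_N(\omega)]=[\log Z_N(\lambda)]+O(N^{-1}). \tag{11}$$

*Step 3: the circle.* On each of the four surfaces, $G(z,w)-\log|z-w|-\kappa$ has mean zero on $\Gamma$ in each variable. On $\Gamma\times\Gamma$ we can thus write
$$G(z,w)=\log|z-w|+\kappa+\tfrac12\sum_{\alpha,\beta}K_{\alpha\beta}\,e_\alpha(z)e_\beta(w). \tag{12}$$
On $A\times A$, the smooth function $G-\log|z-w|$ becomes harmonic in each variable after adding radial functions of $z$ and of $w$. So the entries of $K$ decay exponentially.

Let $\ell$ be the length of $\Gamma$. For $\phi$ of mean zero on $\Gamma$, the single layer potential $-\frac1{2\pi}\int_\Gamma G(\cdot,y)\phi(y)\,d\ell(y)$ is harmonic off $\Gamma$ and has Neumann jump $\phi$. Hence, on functions of mean zero, $\mathcal N^{-1}$ has kernel $-(G-\kappa)/2\pi$. By (9) and (12), in the orthonormal Fourier basis,
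$$\mathcal N^{-1}=\mathcal N_0^{-1/2}(1-K)\,\mathcal N_0^{-1/2},$$
where $\mathcal N_0$ is the Fourier multiplier $4\pi|n|/\ell$. It is the same for all four surfaces.

Since $\mathcal N$ is positive on these functions and $K$ is smoothing, all eigenvalues of $K$ are less than 1. Moreover $\det\mathcal N=\det\mathcal N_0/\det(1-K)$: when $K$ is replaced by $sK$, $0\le s\le1$, both sides have logarithmic derivative $\operatorname{tr}K(1-sK)^{-1}$. All other factors of (F6) cancel in the bracket, so
$$[\log\det\Delta]=[\log\det\mathcal N]=-[\log\det(1-K)]. \tag{13}$$

Finally, $d(z,w)\sim\frac{\ell}{2\pi}|z-w|$ as $w\to z$ on $\Gamma$. So (12) gives, on $\Gamma^N$,
$$W_N=e^{\kappa N^2}(2\pi/\ell)^N\,e^{\xi\cdot K\xi/2}\prod_{i<j}|z_i-z_j|^2 .$$
By Lemma 7 and $[\kappa]=0$,
$$[\log Z_N(\lambda)]=-\tfrac12[\log\det(1-K)]+O(e^{-cN}).$$
Together with (11) and (13), this proves the proposition. ∎

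## 7. Proofs of the theorems

### The round sphere

Here $\omega=d^2z/\big(\pi(1+|z|^2)^2\big)$, and
$$e^{2G(z,w)}=\frac{e\,|z-w|^2}{(1+|z|^2)(1+|w|^2)},\qquad e^{2m}=e\pi .$$
The monomials are orthogonal, so
$$Z_N(\omega)=e^{N^2/2}\pi^{N/2}\prod_{j=0}^{N-1}\frac{j!\,(N-1-j)!}{N!}.$$
Stirling's series and Barnes' expansion
$$\sum_{j<N}\log j!=\tfrac{N^2}2\log N-\tfrac34N^2+\tfrac N2\log2\pi-\tfrac1{12}\log N+\zeta'(-1)+O(N^{-1})$$
give
$$\log Z_N(\omega)=\frac N2\log\frac{2\pi^2}N-\frac16\log N+2\zeta'(-1)-\frac1{12}+O(N^{-1}). \tag{14}$$

### The flat torus

Let $M=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, $\tau_2=\operatorname{Im}\tau$ and $q=e^{2\pi i\tau}$. The classical formulas are
$$\Theta_\tau(z)=\sqrt{2\tau_2}\,e^{-2\pi(\operatorname{Im}z)^2/\tau_2}|\theta(z,\tau)|^2,\qquad \Theta_\tau\big(z+\tfrac{1+\tau}2\big)=\sqrt{2\tau_2}\,|\eta(\tau)|^2e^{2G(z,0)} .$$
In particular, $\log\Theta_\tau$ has mean $\log(\sqrt{2\tau_2}\,|\eta(\tau)|^2)$. Translating all the particles shows that $Z_L(\omega)=Z_N(\omega)$ for every $L$. We find this number by evaluating Lemma 3 at the points $x_j=z+j/N$.

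For real $x$ and $w=e^{2\pi ix}$, Jacobi's product formula reads
$$e^{G(x,0)}=|q|^{1/12}|1-w|\prod_{n\ge1}|1-q^nw|\,|1-q^n/w| .$$
It gives $e^m=2\pi\sqrt{\tau_2}\,|\eta(\tau)|^2$ and $\prod_{j=1}^{N-1}e^{G(j/N,0)}=N|\eta(N\tau)/\eta(\tau)|^2$. At our points, therefore,
$$W_N=\big(2\pi\sqrt{\tau_2}\,N\,|\eta(N\tau)|^2\big)^N .$$

The theta functions
$$s_l(z)=(2N\tau_2)^{1/4}\sum_{n\equiv l\bmod N}e^{i\pi\tau n^2/N+2\pi inz},\qquad 0\le l<N,$$
with Hermitian weight $e^{-2\pi N(\operatorname{Im}z)^2/\tau_2}$, form an orthonormal basis for a bundle $L$ of degree $N$. They satisfy $s_l(z+1/N)=e^{2\pi il/N}s_l(z)$, and their pointwise squared norms are $\Theta_{N\tau}(Nz+l\tau)$. Hence
$$|\det s_l(x_j)|^2=N^N\prod_l\Theta_{N\tau}(Nz+l\tau).$$
Take logarithms in Lemma 3 and average over $z\in M$. The factors $\eta(N\tau)$ cancel, leaving
$$Z_N(\omega)=(2\pi^2/N)^{N/2}\sqrt{2\tau_2}\,|\eta(\tau)|^2. \tag{15}$$

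### Proof of Theorem 1

By (14), (15), (F5) and Proposition 4(b),
$$F_N=\frac N2\log\frac{2\pi^2}N-\frac\chi{12}\log N+c_g+O(N^{-1})$$
for every metric on every surface of genus 0 or 1. The right side is affine in $g$, so Proposition 8 extends the formula to all genera by induction. Proposition 4 supplies the terms in $f$ and the uniformity. ∎

### Proof of Theorem 2

Let $\omega=\mu-dd^cV=e^u\mu$ and $f=(g-1)V+\sigma-u/2$. By (1),
$$\mathcal Z_N(V)=e^{N^2S}Z_N(e^f\omega),$$
where the right side uses the metric $\omega$. Theorem 1 gives the stated expansion, with
$$B_1=\tfrac12\log(2\pi^2)+\int fe^u,\qquad B_0=c_g+\tfrac12\log\det\Delta_\omega+\frac1{8\pi}\int f\Delta f .$$
Unmarked quantities again refer to $\mu$; the Dirichlet integral is conformally invariant.

Using $\Delta V=4\pi(e^u-1)$, (F2) and (F5), we compute
$$\int fe^u=(g-1)\Big(2S-\int V\Big)+\int\sigma-E,$$
$$\begin{aligned}\frac1{8\pi}\int f\Delta f={}&(g-1)^2\Big(S-\int V\Big)-(g-1)E+\frac{g-1}2\int u\\&+\frac1{8\pi}\int\sigma\Delta\sigma+\frac1{16\pi}\int R_0u+\frac1{32\pi}\int u\Delta u,\end{aligned}$$
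$$\tfrac12\log\det\Delta_\omega=\tfrac12\log\det\Delta+\frac{g-1}6\int u-\frac1{48\pi}\int R_0u-\frac1{96\pi}\int u\Delta u .$$
Substituting these gives the stated $B_1$ and $B_0$. ∎
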